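# Optimal rates of price adjustment in homothetic Fisher markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goktas, Zhao and Greenwald state that entropic tâtonnement converges at rate $O((1+\epsilon^2)/T)$ in homothetic Fisher markets whose Hicksian elasticities are at most $\epsilon$, and they ask whether this is tight. We prove a sharp rate for the same process that is linear in the elasticity. We also show that their statement needs a correction: either the constant depends on the number of goods, or $\epsilon$ must give way to a bound $\sigma$ on the eigenvalues of the elasticity matrix. In every fixed mixed CES market without linear buyers, we improve the rate to $O(1/T^2)$.

We then determine the best rate of any deterministic process that observes aggregate demand. If demands are at most $D$ and there are many goods, the number of rounds needed to reach a small error $\delta$ is $D^{1-1/\sigma}(1+\sigma/D)^{1/3}/\delta$, up to logarithmic factors. The optimal exponent of the elasticity is therefore $1$ for entropic tâtonnement and $1/3$ in general.

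## 1. Setting and previous results

There are $m\ge2$ goods in unit supply. Buyer $i$ has budget $b_i>0$, with $\sum_i b_i=1$, and a continuous utility $u_i\ge0$ that is homogeneous of degree one and not identically zero. Her unit expenditure function
$$e_i(p)=\inf\{p\cdot y:u_i(y)\ge1\}$$
is concave, nondecreasing and homogeneous of degree one. Conversely, any such function $e$ that is continuous and positive on the simplex $\Delta$ comes from the utility $u(y)=\min_{p\in\Delta}p\cdot y/e(p)$. We assume that the Hicksian demand $h_i=\nabla e_i$ is $C^1$ at positive prices.

Write $|p|=\sum_jp_j$. Products of vectors are coordinatewise unless written with a dot. Put
$$F=\sum_ib_i\log e_i,\qquad \varphi(p)=|p|-F(p),\qquad \operatorname{gap}(p)=\varphi(p)-\min\varphi .$$
The aggregate demand is $x=\nabla F=\sum_ib_ih_i/e_i$. The potential $\varphi$ is convex, and its minimizers $p^*\in\Delta$ are the equilibrium prices [GVG]. By homogeneity,
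$$p\cdot x(p)=1,\qquad \operatorname{gap}(p)=\operatorname{gap}(p/|p|)+|p|-1-\log|p|. \tag{1}$$

Let $\mathrm{KL}(u,p)=\sum_j\big(u_j\log(u_j/p_j)-u_j+p_j\big)$. *Entropic tâtonnement* starts at $p^0>0$ and sets
$$p_j^{t+1}=p_j^t\exp\big((x_j^t-1)/\gamma_t\big),\qquad x^t=x(p^t).$$

**The theorem to be improved.** Suppose $|p_k\partial_kh_{ij}|\le\epsilon h_{ij}$ for all $i,j,k,p$. Let $\overline h_{ij}=\sup_p h_{ij}(p)$, let $\underline h_i$ be the infimum of the positive values $h_{ik}(p)$, and let $v_i^t=b_i/e_i(p^t)$. The main theorem of Goktas, Zhao and Greenwald [GZG] states that
$$\operatorname{gap}(p^T)\le\frac{\gamma\,\mathrm{KL}(p^*,p^0)}T\quad\text{for}\quad\gamma_t=\gamma=B\Big(6+\frac{85\epsilon}{12}+\frac{25\epsilon^2}{72}\Big), \tag{2}$$
where
$$B=1+\max_j\sum_i\big(v_i^0\,\overline h_{ij}+2\,\overline h_{ij}^{\,2}/\underline h_i^2\big).$$
Note that $B=\infty$ as soon as one buyer has a CES utility on two or more goods with elasticity of substitution in $(0,\infty)$.

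**Other known results.**

- Cheung, Cole and Devanur [CCD] prove linear convergence for complementary CES markets. For Leontief markets they give an $O(1/T)$ upper bound and an $\Omega(1/T^2)$ lower bound. Nested CES markets are treated in [Ch, ARY]. A $1/T^2$ rate was conjectured from experiments in [GVG].
- Chu and Li [CL] analyze the rule $p\leftarrow p\,x^{1/L}$, normalized, extending results on Cover's algorithm (see [Zh]). In market terms, they obtain $\mathrm{KL}(p^*,p^0)/T$ when all substitution elasticities are at most $1$. They obtain linear rates when the elasticities lie in a compact subinterval of $(0,1]$ or of $[1,\infty)$. Their theorem does not cover elasticities on both sides of $1$.
- Proportional response, in which buyers update bids, converges in mixed CES markets [CCT]. Price adjustment in linear markets is studied in [NGK, CJS].
- Aguirre and Ostrovskii [AO] prove an $\Omega(L/T)$ lower bound for general convex functions that are $L$-smooth relative to entropy. We show that for markets with bounded demand, the linear dependence on the smoothness parameter can be beaten.

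## 2. New results

Let $\sigma\ge1$ satisfy
$$-\nabla^2e_i(p)\preceq\sigma\operatorname{diag}\big(h_{ij}(p)/p_j\big)\qquad\text{for all $i$ and all $p>0$}. \tag{3}$$
This is a per-buyer form of the upper half of the condition in [CL]. By a diagonal similarity, it says that the elasticity matrix $(p_k\partial_kh_{ij}/h_{ij})_{jk}$ has spectral radius at most $\sigma$. The following choices are valid.

- In every market, $\sigma=\max\{1,m\epsilon\}$, by bounding absolute row sums.
- For weak net substitutes, $\sigma=\max\{1,2\epsilon\}$, since each row sums to zero and has nonnegative off-diagonal entries.
- In mixed nested CES markets, the maximum of $1$ and the elasticities of substitution (Section 3).

Put $\bar x_j=\max\{1,x_j\}$ and
$$\Gamma_t=\min\Big\{\sigma\max_j\bar x^t_j,\ (1+\epsilon)\sum_j\bar x^t_j\Big\}.$$

**Theorem 1 (linear dependence on elasticity).** Entropic tâtonnement satisfies the following. Only own-price elasticities need to be bounded by $\epsilon$.

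(a) If $\gamma_t\ge\Gamma_t$ for all $t$, then $\operatorname{gap}(p^T)\le\mathrm{KL}(p^*,p^0)\big/\sum_{t<T}\gamma_t^{-1}$.

(b) If $\gamma_t=\Gamma_t$ and $p^0=\mathbf 1/m$, then for $T\ge2(1+\epsilon)m\log(3m)$,
$$\operatorname{gap}(p^T)\le\frac{4(1+\epsilon)\,m\log m}{T}.$$
The same holds with $\sigma$ in place of $1+\epsilon$.

(c) Let $D_0=\max_j\sum_i\overline h_{ij}\max\{v_i^0,1/\underline h_i\}$. Then $D_0\le B$. If $D_0<\infty$, the constant step $\gamma=\sigma D_0$ gives
$$\operatorname{gap}(p^T)\le\frac{\sigma D_0\,\mathrm{KL}(p^*,p^0)}{T}.$$

Part (c) removes both squares in (2). Part (b) contains no market-dependent constant and applies when $B=\infty$. The next result shows that the rate and the step-size condition have the right order.

**Proposition 2 (sharpness).** Consider a constant step $\gamma$. Call $\gamma$ *unstable* for a market if no bound $\operatorname{gap}(p^T)\le C\,\mathrm{KL}(p^*,p^0)/T$ holds for all $T\ge1$ and all $p^0\in\Delta$ near $p^*$.

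(a) Let $m\ge3$, $\gamma\ge1$ and $T\ge\gamma\log(m-1)$. Some Leontief market with $p^0=\mathbf 1/m$ and $D_0\le2$ has $\operatorname{gap}(p^T)\ge\gamma\log(m-1)/(4T)$.

(b) For even $m$ and $s>1$, there is a market with $\sigma=s$ and $\epsilon\le1+2s/m$ for which every $\gamma<s/2$ is unstable.

(c) For even $m$, there is a market with $\epsilon\le1$ and $B\le22$ for which every $\gamma<\sqrt m/8$ is unstable. Hence (2) is false for even $m\ge6\cdot10^6$.

The missing factor in [GZG] arises in the lemma bounding the second-order change in expenditure. There a sum $\sum_{j,k}(a_j+a_k)/2$ is replaced by $\sum_ja_j$ instead of $m\sum_ja_j$.

**Theorem 3 (fixed CES markets).** Suppose each buyer is Leontief or CES with finite elasticity of substitution. If $\Gamma_t\le\gamma_t\le\bar\gamma$ for all $t$, then $\operatorname{gap}(p^T)=O(1/T^2)$, with a constant depending on the market, $p^0$ and $\bar\gamma$. The hypothesis holds for $\gamma_t=\Gamma_t$ and for every sufficiently large constant step.

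This closes the Leontief gap left open in [GZG]. The exponent is $2$ in each fixed market, matching [CCD], and it is $1$ uniformly over markets, by Proposition 2(a).

Write $\psi_r(z)=(z^r-1)/r$, with $\psi_0=\log$, and put $\rho=1-1/\sigma$.

**Theorem 4 (sublinear dependence on demand).** Let $\sigma>1$, $\gamma=\sigma D^\rho$ and $p^0=\mathbf 1/m$. Let $p^{t+1}\in\Delta$ be proportional to $p^t\exp(\psi_\rho(x^t)/\gamma)$. If all demands encountered are at most $D$, then
$$\operatorname{gap}(p^T)\le\frac{\sigma D^{1-1/\sigma}\log m}{T}.$$

A *process* is any deterministic procedure that repeatedly posts positive prices $p$, observes $x(p)$, and finally outputs prices. Let $Q=Q(m,\sigma,D,\delta)$ be the least number of rounds that guarantees gap at most $\delta$ in every market that satisfies (3) and has $x_j(p)\le D$ for all $j$ and all positive $p\in\Delta$. If all Hicksian demands are positive, this demand bound holds with $D=B$.

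**Theorem 5 (the optimal rate).** There are absolute constants $c,C>0$ with the following property. Let $\sigma\ge1$, $D\ge2$, $\mu=(1+\sigma/D)^{-1/3}$ and $0<\delta\le c\mu$. Put
$$Q^*=\frac{D^{1-1/\sigma}(1+\sigma/D)^{1/3}}{\delta}.$$
Then $Q\le CQ^*\log^4(m\sigma D/\delta)$ for all $m$, and $Q\ge cQ^*/(\log D)^{1/3}$ whenever $m\ge(\sigma D/\delta)^C$.

For constant $D$, the optimal error after $T$ rounds in this range is thus $\sigma^{1/3}/T$, up to logarithms.

## 3. A separable bound on the potential

Since $\nabla^2e(p)\,p=0$, applying (3) to the vector $v-(h\cdot v/e)p$ gives
$$-v^\top\nabla^2e\,v\le\sigma\Big(\sum_j\frac{h_jv_j^2}{p_j}-\frac{(h\cdot v)^2}{e}\Big). \tag{4}$$
A CES function satisfies (4) with equality when $\sigma$ is its elasticity of substitution. For a nested function $e=E(e_1,\dots,e_r)$, put $y_a=\nabla e_a\cdot v$. Then
$$-v^\top\nabla^2e\,v=-y^\top\nabla^2E\,y-\sum_a\partial_aE\;v^\top\nabla^2e_a\,v.$$
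Bound the first term by (3) and the others by (4). The terms $\sigma\,\partial_aE\,y_a^2/e_a$ cancel, so $e$ satisfies (3). This proves the claim about nested CES markets.

Call a vector $s\in[1,\infty)^m$ *admissible* if $\min_js_j\ge\sigma$ or $\sum_j(1+\epsilon)/s_j\le1$.

**Lemma 6.** If $s$ is admissible, then for all positive vectors $p$ and $\tau$,
$$\nabla^2\varphi(p)\preceq\operatorname{diag}\big(s_jx_j(p)/p_j\big), \tag{5}$$
$$F(p\tau)\ge F(p)+\sum_jp_jx_j(p)\,\psi_{1-s_j}(\tau_j). \tag{6}$$

*Proof.* We have
$$H:=\nabla^2\varphi=\sum_ib_i\big(-\nabla^2e_i/e_i+h_ih_i^\top/e_i^2\big).$$
If $\min_j s_j\ge\sigma$, then (5) follows from (4) and $\sigma\ge1$. In the other case, $p_jh_{ij}\le e_i$ gives $H_{jj}\le(1+\epsilon)x_j/p_j$. Since $H\succeq0$, Cauchy–Schwarz gives
$$v^\top Hv\le\Big(\sum_j\sqrt{H_{jj}}\,|v_j|\Big)^2\le\Big(\sum_j\frac{1+\epsilon}{s_j}\Big)\sum_j\frac{s_jx_jv_j^2}{p_j},$$
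which is (5).

For (6), view $F(q)$ as a function of $w_j=\psi_{1-s_j}(q_j/p_j)$. These coordinates range over a product of intervals. Put $J_j=dq_j/dw_j=p_j(q_j/p_j)^{s_j}$, so that $d^2q_j/dw_j^2=s_jJ_j^2/q_j$. The Hessian of $F$ in $w$ is
$$\operatorname{diag}(J)\big[\nabla^2F(q)+\operatorname{diag}(s_jx_j(q)/q_j)\big]\operatorname{diag}(J),$$
which is positive semidefinite by (5). The tangent inequality at $w=0$ is (6). ∎

We also need the identity
$$\inf_{\tau>0}\big[\tau z-1-\psi_{1-\sigma}(\tau)\big]=\psi_\rho(z). \tag{7}$$
For $z>0$ the bracket is convex in $\tau$ and is minimized at $\tau=z^{-1/\sigma}$. If $\sigma>1$, the identity also holds at $z=0$.

## 4. Entropic tâtonnement

### Proof of Theorem 1

**(a)** Consider one step from $p$ to $q=p\tau$, where $\tau_j=\exp((x_j-1)/\gamma)$. The vector $s_j=\gamma/\bar x_j$ is admissible. By (6),
$$\varphi(q)-\varphi(p)-\nabla\varphi(p)\cdot(q-p)\le\sum_jp_jx_j\big(\tau_j-1-\psi_{1-s_j}(\tau_j)\big).$$

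Compare the functions $x_j(z-1-\psi_{1-s_j}(z))$ and $\gamma(z\log z-z+1)$. Both vanish at $z=1$, as do their derivatives. The ratio of their second derivatives is $(x_j/\bar x_j)z^{-s_j}$. This ratio is at most $1$ for $z$ between $1$ and $\tau_j$. Indeed, if $x_j\ge1$ then $z\ge1$, and if $x_j<1$ the ratio is at most $x_j\exp(1-x_j)\le1$. So the displayed sum is at most $\gamma\,\mathrm{KL}(q,p)$.

The rest is the standard mirror descent argument [BDX]. For every $u\ge0$,
$$\nabla\varphi(p)\cdot(q-u)=\gamma\big[\mathrm{KL}(u,p)-\mathrm{KL}(u,q)-\mathrm{KL}(q,p)\big].$$
Combining this with convexity gives
$$\varphi(q)-\varphi(u)\le\gamma\big[\mathrm{KL}(u,p)-\mathrm{KL}(u,q)\big]. \tag{8}$$
Taking $u=p$ shows that the gap does not increase. Taking $u=p^*$, dividing by $\gamma_t$ and summing proves (a).

**(b)** A price that is at least $1$ cannot rise, because $p_jx_j\le1$. Any price rises by a factor less than $3$ in one round, because $\gamma_t\ge x_j^t$. So all prices stay below $3$, and
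$$\sum_{t<T}(x_j^t-1)/\gamma_t=\log(p_j^T/p_j^0)\le\log(3m).$$
With $S=\sum_{t<T}\gamma_t^{-1}$, it follows that
$$T\le(1+\epsilon)\sum_j\sum_{t<T}\frac{1+x_j^t}{\gamma_t}\le(1+\epsilon)\,m\,\big(2S+\log(3m)\big).$$
Hence $S\ge T/(4(1+\epsilon)m)$, and (a) applies. The argument with $\sigma$ is identical.

**(c)** Each ratio $\overline h_{ij}/\underline h_i$ is zero or at least one, so $1\le D_0\le B$. If $D_0<\infty$, then $\underline h_i>0$. By continuity, each $h_{ik}$ is then identically zero or everywhere at least $\underline h_i$.

Let $\theta=\min\{1,v_i^t\underline h_i\}$. Every good on which $e_i$ depends has demand at least $\theta$. Its price is therefore multiplied by at least $\exp(\theta-1)\ge\theta$. Thus
$$v_i^{t+1}\le v_i^t/\theta=\max\{v_i^t,1/\underline h_i\}.$$
By induction, $x_j^t=\sum_iv_i^th_{ij}(p^t)\le D_0$ for all $t$. So $\gamma\ge\Gamma_t$, and (a) applies. ∎

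### Proof of Proposition 2

**(a)** Take one buyer with $e(p)=|p|+ap_1$, where $a=\gamma\log(m-1)/T\le1$. Since $|p^{t+1}|\ge|p^t|+(1-|p^t|)/\gamma$, we have $e(p^t)\ge|p^t|\ge1$ throughout.

Goods $2,\dots,m$ keep equal prices, and $\log(p_1/p_2)$ grows by $a/(\gamma e(p^t))\le a/\gamma$ per round. So $p_1^T\le|p^T|/2$. By (1),
$$\operatorname{gap}(p^T)\ge\log\frac{1+a}{1+a/2}\ge\frac a4 .$$

**An instability criterion.** Split the goods into equal halves $I$ and $I'$. Let $\chi$ equal $1$ on $I$ and $-1$ on $I'$. The markets in (b) and (c) are invariant under permuting either half and under swapping the halves. So $p^*=\mathbf 1/m$ is an equilibrium, and $\nabla^2\varphi(p^*)\chi=m\Lambda\chi$ for some $\Lambda$. We claim that every $\gamma<\Lambda/2$ is unstable.

Start with prices that are constant on each half. They keep this form. Let $d$ be the logarithm of the ratio of the two prices. The difference of the two demands is a $C^1$ function that vanishes when $d=0$. Hence, near $p^*$, one step multiplies $d$ by $1-\Lambda/\gamma+o(1)$, and $|d|$ does not decrease there.

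On the span of $\mathbf 1$ and $\chi$, the matrix $\nabla^2\varphi(p^*)$ is positive definite, with eigenvalues $m$ and $m\Lambda$. So on this plane a small gap forces closeness to $p^*$. A bound $C\,\mathrm{KL}(p^*,p^0)/T$ would therefore keep a trajectory that starts close enough inside that neighborhood, and would force $d\to0$. This is impossible if $d\ne0$ initially.

**(b)** Let $P$ and $P'$ be the geometric means of the prices in $I$ and $I'$. Take one buyer with the nested CES function $e=(P^{1-s}+P'^{\,1-s})^{1/(1-s)}$, for which $\sigma=s$. For $j\in I$,
$$x_j=\frac{2(P/e)^{1-s}}{mp_j},\qquad h_j=e\,x_j.$$
Since $0\le\partial\log e/\partial\log p_k\le2/m$, we get $\epsilon\le1+2s/m$. Differentiating $\log x_j$ along $\chi$ in log-prices at $p^*$ gives $\Lambda=s$.

**(c)** Take one buyer with
$$e(p)=4|p|-N(p),\qquad N(p)=\sqrt{\|p\|_2^2+(\chi\cdot p)^2}.$$
We have $|\partial_jN|\le\sqrt2$ and $0\preceq\nabla^2N\preceq(\mathrm{Id}+\chi\chi^\top)/N$. Hence $2\le h_j\le6$ and $|p_k\partial_kh_j|\le2p_k/N\le2$. So $\epsilon\le1$, and $B\le1+3+18=22$ for $p^0\in\Delta$. The step $\gamma$ in (2) is then below $300$.

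At $p^*$ we have $N=m^{-1/2}$ and $\nabla^2N\,\chi=(m+1)\sqrt m\,\chi$. Therefore
$$\Lambda=\frac{m+1}{\sqrt m\;e(p^*)}\ge\frac{\sqrt m}4 .\qquad∎$$

### Proof of Theorem 3

Let $\bar p$ be a minimizer with maximal support $S$. By convexity, every minimizer is supported in $S$.

Every good valued by a CES buyer of elasticity $s>0$ lies in $S$. Otherwise either $e_i(\bar p)=0$, or $s<1$ and raising the zero price to a small $z$ increases $\log e_i$ by order $z^{1-s}\gg z$. Both contradict minimality.

Let $\mathcal C=\{p\ge0:\mathrm{KL}(\bar p,p)\le\mathrm{KL}(\bar p,p^0)\}$. This set is compact and convex, and on it the prices in $S$ are bounded away from zero. Every buyer values some good in $S$, so demand is bounded on $\mathcal C$. By (8), steps with $\gamma_t\ge\Gamma_t$ stay in $\mathcal C$. This proves the last sentence of the theorem.

Write $-\log e_i(p)=f_i(A_ip)$. For a Leontief buyer, $A_ip$ is the linear form $e_i(p)$. For a CES buyer, $A_i$ projects onto the goods she values. Each $f_i$ has positive definite Hessian on $A_i\mathcal C$. In the CES case, equality in (4) shows that the Hessian is at least $\min\{s,1\}\operatorname{diag}(h_{ij}/(p_je_i))$.

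Since $\nabla\varphi(\bar p)\cdot(p-\bar p)\ge0$, this and (1) give, for $p\in\mathcal C$,
$$\sum_i\|A_i(p-\bar p)\|^2+(|p|-1)^2\le C_1\operatorname{gap}(p).$$
The polytope $\{u\ge0:A_iu=A_i\bar p\text{ for all }i,\ |u|=1\}$ consists of minimizers. Hoffman's bound [Ho] says that the distance to a nonempty polyhedron is at most a constant times the violation of its constraints. So some minimizer $u$ satisfies $\|u-p^t\|_1\le C_2\sqrt{\operatorname{gap}(p^t)}$. Then
$$\mathrm{KL}(u,p^t)\le\sum_{j\in S}\frac{(u_j-p_j^t)^2}{p_j^t}+\sum_{j\notin S}p_j^t\le C_3\sqrt{\operatorname{gap}(p^t)}.$$
(This comparison of KL with distance near the boundary is in the spirit of [AIMM].)

Theorem 1(a), restarted at time $t$, gives $\operatorname{gap}(p^{2t})\le\bar\gamma C_3\sqrt{\operatorname{gap}(p^t)}/t$. So $Y_t=t^2\operatorname{gap}(p^t)$ satisfies $Y_{2t}\le4\bar\gamma C_3\sqrt{Y_t}$, and is bounded along powers of two. Since the gap does not increase, $Y_t$ is bounded for all $t$. ∎

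## 5. Proof of Theorem 4

We first find $p^\circ\in\Delta$ such that, for all positive $p\in\Delta$,
$$\operatorname{gap}(p)\le\sum_jp_j^\circ\,\psi_\rho(x_j(p)). \tag{9}$$

For $\nu>0$, let $r>0$ minimize $\varphi(r)-\nu\sum_j\log r_j$. Then $r_jx_j(r)=r_j-\nu$. Hence $|r|=1+m\nu$ and $\operatorname{gap}(r)\le\nabla\varphi(r)\cdot(r-p^*)\le m\nu$. Let $p^\circ$ be a limit point of $r$ as $\nu\to0$.

By (6) at $r$ and concavity at $p$, for any $\tau>0$,
$$F(r)+\sum_j(r_j-\nu)\psi_{1-\sigma}(\tau_j)\le F(r\tau)\le F(p)+x(p)\cdot(r\tau)-1 .$$
In the limit,
$$\operatorname{gap}(p)\le\sum_jp_j^\circ\big[\tau_jx_j(p)-1-\psi_{1-\sigma}(\tau_j)\big].$$
Minimizing over $\tau$ with (7) gives (9).

Now let $\tau(z)=\exp(\psi_\rho(z)/\gamma)$. Its second derivative has the sign of $\sigma z^\rho-\gamma$, so $\tau$ is concave on $[0,D]$. This interval contains $1$, by (1). Hence $\tau(z)\le1+(z-1)/\gamma$ on it, and the normalizer $\sum_jp_j^t\tau(x_j^t)$ is at most $1$. With (9), this gives
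$$\mathrm{KL}(p^\circ,p^t)-\mathrm{KL}(p^\circ,p^{t+1})\ge\operatorname{gap}(p^t)/\gamma.$$
Therefore $\sum_t\operatorname{gap}(p^t)\le\gamma\log m$.

It remains to show that the gap does not increase. For $0<z\le D$ we have $\psi_\rho(z)=\xi^\rho\log z$ with $\xi$ between $1$ and $z$. So $\tau(z)$ lies between $1$ and $z^{1/\sigma}$. The convex function $y\mapsto y-1-z\psi_{1-\sigma}(y)$ vanishes at $1$ and is minimized at $z^{1/\sigma}$. It is therefore nonpositive at $\tau(z)$, and this also holds for $z=0$. By (6), $\varphi(p^t\tau(x^t))\le\varphi(p^t)$. By (1), normalizing does not increase $\varphi$. ∎

## 6. The upper bound in Theorem 5

If $\sigma\le\log D$, Theorem 4 gives the bound. (For $\sigma=1$, apply it with $1+1/\log D$ in place of $\sigma$.) If $\sigma>\log D$, then $D\le3D^\rho$. So it suffices to give a process that uses $O(D\ell^4/(\mu\delta))$ rounds, where
$$\zeta=\frac{\delta}{10m\sigma D},\qquad\ell=\log\frac1\zeta,\qquad\lambda=\frac{\mu}{2\ell}\le1 .$$

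The process takes entropic proximal steps and solves each one in phases. The main idea is to split the unknown solution into two parts. One is at most a constant multiple of the current prices, and there we can accelerate. The other has small total mass, and there we use only the bound on the gradient. The iteration adapts the accelerated scheme of [AT], with a nonsmooth error term as in [La].

### 6.1 One phase

**Lemma 7.** Let $\Phi$ be convex and $C^2$ on the positive orthant, with minimizer $\hat p$. Suppose $p>0$ and $\nu>0$ satisfy
$$\Phi(p)-\Phi(\hat p)\le\lambda\nu,\qquad\sum_j\big(\sqrt{p_j}-\sqrt{\hat p_j}\big)^2\le\nu .$$
Suppose that on the box $\mathcal B=\{q:p_j/2\le q_j\le4p_j+3\nu\}$,
$$\nabla^2\Phi\preceq L\operatorname{diag}(1/p_j),\qquad A-G\le\partial_j\Phi\le A,$$
where $G\ge A\ge1$. Then $O(\sqrt{L/\lambda}+AG\lambda^{-2}\log m)$ gradient evaluations produce $p'\in\mathcal B$ with $\Phi(p')-\Phi(\hat p)\le\frac34\lambda\nu$.

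*Proof.* Write $\|v\|^2=\sum_jv_j^2/p_j$. Split $\hat p=a^*+w^*$ with $a^*=\min\{\hat p,4p\}$. Since $\sqrt{a_j^*}+\sqrt{p_j}\le3\sqrt{p_j}$, and since $z^2-4\le\frac43(z-1)^2$ for all $z$,
$$\|a^*-p\|^2\le9\nu,\qquad|w^*|\le\tfrac43\nu .$$

Set $M=3\nu$, $\eta=\lambda/(36AG)$ and
$$k=\Big\lceil\max\Big\{\sqrt{27L/\lambda},\ \frac{18\log(m+1)}{\eta\lambda}\Big\}\Big\rceil,\qquad n_t=k+t.$$
The vectors $w_t$ below have total mass $M$ on $m+1$ coordinates. The extra coordinate has gradient zero and is ignored when forming prices. Start with $y_0=a_0=p$ and $w_0$ uniform. For $0\le t<k$, set
$$\begin{aligned}
q_t&=(n_ty_t+a_t+w_t)/n_{t+1},\qquad g_t=\nabla\Phi(q_t),\\
a_{t+1}&=\arg\min_{0\le a\le4p}\big\{g_t\cdot a+\tfrac L{2k}\|a-a_t\|^2\big\},\\
w_{t+1}&\propto w_t\exp(-\eta g_t),\\
y_{t+1}&=(n_ty_t+a_{t+1}+w_{t+1})/n_{t+1}.
\end{aligned}$$

We have $n_ty_t\ge kp$ and $n_{t+1}\le2k$. So the three points $q_t$, $q_t+(a_{t+1}-a_t)/n_{t+1}$ and $y_{t+1}$ lie in $\mathcal B$. Use the Hessian bound between the first two points, and the gradient bound between the last two. This gives
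$$n_{t+1}\Phi(y_{t+1})\le n_{t+1}\big[\Phi(q_t)+g_t\cdot(y_{t+1}-q_t)\big]+\tfrac L{2k}\|a_{t+1}-a_t\|^2+G\|w_{t+1}-w_t\|_1 .$$
By convexity, the first term on the right is at most
$$n_t\Phi(y_t)+\Phi(\hat p)+g_t\cdot(a_{t+1}+w_{t+1}-\hat p).$$
Summing over $t$ yields
$$2k\big[\Phi(y_k)-\Phi(\hat p)\big]\le k\lambda\nu+\Sigma_a+\Sigma_w,$$
where
$$\Sigma_a=\sum_t\Big[g_t\cdot(a_{t+1}-a^*)+\tfrac L{2k}\|a_{t+1}-a_t\|^2\Big],$$
$$\Sigma_w=\sum_t\Big[g_t\cdot(w_{t+1}-w^*)+G\|w_{t+1}-w_t\|_1\Big].$$

By optimality of $a_{t+1}$, the $t$-th term of $\Sigma_a$ is at most $\frac L{2k}(\|a^*-a_t\|^2-\|a^*-a_{t+1}\|^2)$. So $\Sigma_a\le9L\nu/(2k)\le k\lambda\nu/6$.

For $\Sigma_w$, put $r=A\mathbf 1-g_t\ge0$. Then $w_{t+1}=w_t\exp(\eta r)/Z$ with $Z\ge1$, so $w_{t+1}-w_t\le\eta\,r\,w_{t+1}$ coordinatewise. Since the two vectors have equal mass,
$$\|w_{t+1}-w_t\|_1\le2\eta\,(AM-g_t\cdot w_{t+1}).$$
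Let $\beta=1-2\eta G\in[\frac12,1]$. Let $w'$ be $w^*/\beta$, padded to mass $M$ on the extra coordinate. Then
$$\Sigma_w\le\beta\sum_tg_t\cdot(w_{t+1}-w')+2\eta GAMk .$$
The identity preceding (8) gives $\eta\,g_t\cdot(w_{t+1}-w')\le\mathrm{KL}(w',w_t)-\mathrm{KL}(w',w_{t+1})$. Hence
$$\Sigma_w\le M\log(m+1)/\eta+2\eta GAMk\le k\lambda\nu/3 .$$
Take $p'=y_k$. ∎

### 6.2 One proximal step

Fix a center $z\in[\zeta^2,1]^m$ and let $\Phi=\varphi+\lambda\,\mathrm{KL}(\cdot,z)$. One round evaluates $\nabla\Phi$. The minimizer $\hat p$ is positive, because the entropy has slope $-\infty$ at zero. From $\nabla\Phi(\hat p)=0$ and the convexity of $\varphi$, for all $u\ge0$,
$$\Phi(u)-\Phi(\hat p)\ge\lambda\,\mathrm{KL}(u,\hat p)\ge\lambda\sum_j\big(\sqrt{u_j}-\sqrt{\hat p_j}\big)^2. \tag{10}$$
So the first hypothesis of Lemma 7 implies the second.

Start at $p=\mathbf 1/m$. Since $\operatorname{gap}(\mathbf 1/m)\le\log m$, we may take $\nu_0=\lambda^{-1}\log m+2\ell+m$. Run
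$$J=\lceil\log_{4/3}(\nu_0/\zeta^2)\rceil=O(\ell)$$
phases, multiplying $\nu$ by $3/4$ each time. Before each phase, if $|p|<1/2$, scale $p$ up to mass $1/2$. This does not increase $\Phi$, because for $|q|\le1/2$,
$$q\cdot\nabla\Phi(q)=|q|-1+\lambda\sum_jq_j\log(q_j/z_j)\le2|q|-1\le0 .$$

We check the remaining hypotheses. By induction, every coordinate in every box lies in $[2^{-J}/m,\,7^J\nu_0]$. Hence $\lambda|\log(q_j/z_j)|\le C_0$ for an absolute constant $C_0$. Also $|q|\ge1/4$ on each box, so $0\le x_j(q)\le4D$. By (5), Lemma 7 applies with
$$A=1+C_0,\qquad G=4D+2A,\qquad L=10\sigma D.$$
Since $\sigma\le D/\mu^3$, each phase takes $O(D\ell^3/\mu^2)$ rounds. So $O(D\ell^4/\mu^2)$ rounds produce $\tilde p$ with $\Phi(\tilde p)-\Phi(\hat p)\le\lambda\zeta^2$.

### 6.3 The outer loop

Start with $z=\mathbf 1/m$. After each proximal step, move the center to
$$z_j^+=\min\big\{1,(\sqrt{\tilde p_j}+\zeta)^2\big\}\in[\zeta^2,1].$$
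By (10), $|\sqrt{\tilde p_j}-\sqrt{\hat p_j}|\le\zeta$. So $0\le z_j^+-\min\{1,\hat p_j\}\le4\zeta$. Since $p_j^*\le1$, this gives
$$\mathrm{KL}(p^*,z^+)\le\mathrm{KL}(p^*,\hat p)+4m\zeta.$$
Applying (10) with $u=p^*$, and using $\varphi\le\Phi$, we obtain
$$\operatorname{gap}(\tilde p)\le\lambda\big[\mathrm{KL}(p^*,z)-\mathrm{KL}(p^*,z^+)+5m\zeta\big].$$

Perform $R=\lceil2\lambda\log m/\delta\rceil=O(\mu/\delta)$ proximal steps and output the average of the points $\tilde p$. By convexity, its gap is at most $\lambda\log m/R+5m\zeta\le\delta$. The total number of rounds is $O(D\ell^4/(\mu\delta))$. ∎

## 7. The lower bound in Theorem 5

We use a resisting oracle with increasing offsets, following [NY, GN]. That entropic geometry can obstruct acceleration is the insight of [AO]. Here the hard functions must also be market potentials with the prescribed $\sigma$ and $D$. Assume $\delta\le1/10$.

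### 7.1 A family of markets

Let $\Psi=\psi_\rho^{-1}$, so $\Psi(w)=(1+\rho w)^{1/\rho}$, or $\exp w$ if $\rho=0$. It is increasing and strictly convex, and
$$1+w\le\Psi(w)\le\exp w,\qquad\Psi'=\Psi^{1/\sigma}.$$
Let $W=\psi_\rho(3D/4)$. Since $y^{\rho-1}(y-1)\le\psi_\rho(y)\le y-1$ for $y\ge1$, we have $D^\rho/4\le W\le D$.

Given vectors $w^1,\dots,w^K\in[-\frac18,W]^m$, define
$$e^0(p)=\min_{w\in\operatorname{conv}\{w^1,\dots,w^K\}}\sum_jp_j\Psi(w_j),\qquad e(p)=\mathbb E\,e^0(\xi p),$$
where $\xi$ has a fixed smooth density supported in $[1,1+\delta/\sigma]^m$. The function $e$ is concave, nondecreasing, homogeneous, and smooth at positive prices. Also $e^0\le e\le(1+\delta)e^0$.

**Lemma 8.** The one-buyer market with expenditure function $e$ satisfies (3), and its demands at positive prices in $\Delta$ are at most $D$.

*Proof.* For $p>0$ the minimizer $w=w(p)$ is unique, so $\nabla e^0(p)=\Psi(w)$. Hence on $\Delta$ we have $\partial_je\le\frac98\cdot\frac34D$ and $e\ge\frac78$. This gives $x_j\le D$.

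Let $w'=w(p\tau)$. Apply (7) with $z=\Psi(w_j')/\Psi(w_j)$ and multiply by $\Psi(w_j)$:
$$\tau_j\Psi(w_j')\ge\Psi(w_j)+\Psi'(w_j)(w_j'-w_j)+\Psi(w_j)\,\psi_{1-\sigma}(\tau_j).$$
Multiply by $p_j$ and sum. The middle terms have nonnegative sum, by optimality of $w$. Therefore
$$e^0(p\tau)\ge e^0(p)+\sum_jp_j\,\partial_je^0(p)\,\psi_{1-\sigma}(\tau_j).$$
Replacing $p$ by $\xi p$ and averaging gives the same inequality for $e$. Its second-order expansion at $\tau=\mathbf 1$ is (3). ∎

Every vector $\xi\,\Psi'(w)$ lies in $\Theta=[D^{-1/\sigma},D^{1/\sigma}]^m$. Suppose that at a price vector $p$,
$$(p\theta)\cdot(w^l-w^t)>0\qquad\text{for all $l>t$ and all $\theta\in\Theta$}. \tag{11}$$
Then the minimizer at $\xi p$ puts no weight on any $w^l$ with $l>t$, since shifting weight to $w^t$ would lower the cost. So the demand at $p$ equals the demand in the market built from $w^1,\dots,w^t$ alone.

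### 7.2 The adversary

The adversary has three parameters: a stage length $k$, a block size $d$ and a margin $\kappa\ge6\delta$. Put
$$N=\lfloor\kappa/(6\delta)\rfloor,\qquad K=Nk,\qquad\omega=\frac{\delta}{3ND^3}.$$
Consider a process with $K-1$ rounds, and regard its output as query $K$. By homogeneity and (1), we may assume that all queries $p^1,\dots,p^K$ lie in $\Delta$. Divide them into $N$ stages of $k$ queries.

Assume $m\ge d(K/\omega+N+1)$, and form as many disjoint blocks of $d$ goods as possible. At most $K/\omega$ blocks ever have price mass above $\omega$ in some query. So at the first query of stage $a$, the adversary can pick an unused block $S_a$ whose mass is at most $\omega$ in every query so far, including the current one.

After seeing query $t$ of stage $a$, the adversary picks $u^t$ supported on $S_a$, with $\|u^t\|_\infty\le D$, such that
$$w^t=\frac{a\delta}N\mathbf 1+u^t\in[-\tfrac18,W]^m .$$
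It answers with the demand of the market built from $w^1,\dots,w^t$. We will arrange the following for all $\theta\in\Theta$:

1. $(p^t\theta)\cdot u^t\le\omega D^2$.
2. $(p^t\theta)\cdot(u^l-u^t)>0$ for every later $l$ in the same stage.
3. Some probability vector $\pi^a$ on $S_a$ has $\pi^a\cdot u^t\ge\kappa$ for all $t$ in stage $a$.

**These conditions imply $Q\ge K$.** If $l$ lies in a later stage than $t$, condition 1 and the choice of blocks give
$$(p^t\theta)\cdot(w^l-w^t)\ge\frac{\delta}{ND}-2\omega D^2>0 .$$
Together with condition 2, this is (11). So all answers agree with the final market.

Let $\bar p=\frac1N\sum_a\pi^a$. By condition 3 and $\Psi(w)\ge1+w$,
$$e(\bar p)\ge1+\kappa/N\ge1+6\delta.$$
At the output, $w^K=\delta\mathbf 1+u^K$. Convexity of $\Psi$ and condition 1 give
$$e^0(p^K)\le\Psi(\delta)+\big(p^K\Psi'(w^K)\big)\cdot u^K\le\exp(\delta)+\delta .$$
So $e(p^K)\le\exp(3\delta)$, and
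$$\operatorname{gap}(p^K)\ge\log(1+6\delta)-3\delta>\delta.$$
Hence $Q\ge K=\Omega(k\kappa/\delta)$.

### 7.3 The case $\sigma<200D\log D$

Take $k=d=1$ and $\kappa=W/2$. Let $u^t$ equal $W/2$ on the single good of the current block. Condition 1 holds because that good has price at most $\omega$ in the current query. Condition 2 is vacuous, and condition 3 is immediate. Thus
$$Q=\Omega(W/\delta)=\Omega(D^\rho/\delta).$$
In this case $1/\mu=O((\log D)^{1/3})$, so this is the claimed bound.

### 7.4 The case $\sigma\ge200D\log D$

Put $\alpha=2\log D/\sigma$. Then $\alpha<1/2$, $W\ge D/8$, and $|\theta_j-1|\le\alpha$ on $\Theta$. Take
$$k=\Big\lfloor\Big(\frac{\sqrt D}{32\alpha}\Big)^{2/3}\Big\rfloor\ge D,\qquad\kappa=\frac1{64}\sqrt{D/k},\qquad d=\lceil36KD^2\rceil,\qquad\beta=\frac1{\sqrt{Dk}} .$$
Since $\kappa=\Omega(\mu)$, we have $\kappa\ge6\delta$ when the constant $c$ is small. Also
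$$8\alpha k\le\tfrac14\sqrt{D/k}\le\tfrac14. \tag{12}$$

Fix a stage with block $S$, and let $\pi_0$ be uniform on $S$. At the $b$-th query of the stage, consider the polytope of vectors $z\in[-1,D]^S$ that are orthogonal to:

- every query so far, including the current one;
- $\pi_{b-1}$ and $\pi_{b-1}^2$;
- $\pi_{b-1}z^{b'}$ for every $b'<b$.

This polytope contains $0$. Let $z^b$ be a vertex of it. There are at most $3K$ equations, so all but at most $3K$ coordinates of $z^b$ equal $-1$ or $D$. Indexing by position in the stage, set
$$\pi_b=\pi_{b-1}(\mathbf 1+\beta z^b),\qquad u^b=\tfrac1{16}\big(z^b-8\alpha(k+1-b)\mathbf 1_S\big).$$
By (12), the entries of the resulting $w^t$ lie in $[-\frac18,\,\delta+\frac D{16}]\subseteq[-\frac18,W]$.

*Conditions 1 and 2.* Let $p$ be the $b$-th query, let $p(S)$ be its mass on $S$, and let $b'\ge b$. Since $p\cdot z^{b'}=0$ and $z^{b'}\ge-1$, we have $\sum_jp_j|z_j^{b'}|\le2p(S)$. Hence $|(p\theta)\cdot z^{b'}|\le2\alpha\,p(S)$. It follows that
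$$16\,(p\theta)\cdot u^b\le\big(2\alpha-8\alpha(1-\alpha)\big)p(S)\le0,$$
and, for $b'>b$,
$$16\,(p\theta)\cdot(u^{b'}-u^b)\ge\big(8\alpha(1-\alpha)-4\alpha\big)p(S)>0 .$$

*Condition 3.* Each $\pi_b$ is a probability vector, because $\beta<1$ and $\pi_{b-1}\cdot z^b=0$. For $z\in[-1,D]$,
$$z^2=D+(D-1)z-(D-z)(1+z).$$
The last product lies in $[0,D^2]$ and vanishes at both endpoints. Orthogonality to $\pi_{b-1}^2$ therefore gives
$$\|\pi_b\|_2^2\le(1+\beta^2D)\|\pi_{b-1}\|_2^2=(1+1/k)\|\pi_{b-1}\|_2^2 .$$
So $\|\pi_b\|_2^2\le3/d$ for all $b\le k$. By Cauchy–Schwarz, the coordinates where $z^b\notin\{-1,D\}$ have $\pi_{b-1}$-mass at most $\sqrt{9K/d}\le1/(2D)$. Thus $\pi_{b-1}\cdot(z^b)^2\ge D/2$.

The third family of orthogonality conditions ensures that later updates of $\pi$ do not change its inner product with $z^b$. Consequently
$$\pi_k\cdot z^b=\pi_b\cdot z^b=\beta\,\pi_{b-1}\cdot(z^b)^2\ge\tfrac12\sqrt{D/k}.$$
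By (12), $\pi_k\cdot u^b\ge\kappa$, as required.

We conclude that
$$Q=\Omega\Big(\frac{\sqrt{Dk}}\delta\Big)=\Omega\Big(\frac{D^{2/3}\sigma^{1/3}}{\delta\,(\log D)^{1/3}}\Big)=\Omega\Big(\frac{Q^*}{(\log D)^{1/3}}\Big).$$
In both cases the required number of goods is polynomial in $\sigma D/\delta$. This completes the proof of Theorem 5. ∎

**Remark.** For $\sigma=1$, Section 7.3 gives $Q=\Omega(\log D/\delta)$. Taking $D$ to be a small fixed power of $m$ gives $\Omega(\log m/\delta)$, once $m$ exceeds a fixed power of $1/\delta$. So the $\log m/T$ rate of [CL] for $\sigma=1$ is optimal up to a constant among all processes.

**Scope.** Theorem 5 concerns deterministic processes and markets with bounded demand on the simplex. Its lower bound needs many goods, and logarithmic gaps remain. The process of Section 6 uses memory, unlike tâtonnement. The hard markets are not CES, so faster processes may exist for that subclass.
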